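\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amscd,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}
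\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\tVec}{\operatorname{2Vec}}
\newcommand{\tRep}{\operatorname{2Rep}}

\begin{document}

\title{The $S$-matrix and the sylleptic center of braided fusion 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a braided fusion 2-category has a trivial sylleptic center if and only if its $S$-matrix is invertible, as expected by Johnson-Freyd and Reutter. Both conditions are equivalent to factorizability. More generally, we attach a finite crossed module $\partial\colon E\to G$ to an arbitrary braided fusion 2-category. Its components are the $G$-orbits in $E$, and its $S$-matrix is the pullback of the character table of $G$ along $\partial$.
\end{abstract}

\section{Introduction}

Braided fusion 2-categories describe the string-like and particle-like excitations of 3+1D topological orders \cite{LKW,JF}. There are two natural ways to say that such a 2-category is nondegenerate. One asks that its sylleptic center be trivial. The other asks that the linking of strings with particles define an invertible matrix. The goal of this paper is to prove that the two agree.

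The ground field $\K$ is algebraically closed of characteristic zero. Let $\B$ be a braided fusion 2-category with unit $\one$. Its {\em particles} are the objects of the symmetric fusion 1-category $\Omega\B=\End(\one)$. Its simple objects fall into finitely many {\em components}, which form a set $\pi_0\B$. The full braiding of an object $X$ with a particle $e$ is a 2-automorphism $m_{X,e}$. Its trace is the entry $S(X,e)$ of the {\em $S$-matrix}, whose rows are indexed by components and whose columns are indexed by simple particles. This matrix need not be square. A particle $e$ is {\em transparent} if $m_{X,e}=\id$ for all $X$. A component is {\em transparent} if $m_{X,e}=\id$ for all $X$ in it and all $e$. We write $\cZ(\B)$ for the Drinfeld center and $\cZ_2(\B)$ for the sylleptic center.

For a braided fusion 1-category, triviality of the M\"uger center, invertibility of the $S$-matrix and factorizability are equivalent \cite{Br,Mu,DGNO}. Johnson-Freyd and Reutter defined the $S$-matrix of a braided fusion 2-category, and stated the expectation that it is invertible exactly when the 2-category is nondegenerate \cite[Section 2]{JFR}. The expectation is repeated in \cite[Section 8.1]{Tal}. Our first result confirms it.

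\begin{thm}\label{thm main}
For a braided fusion 2-category $\B$, the following are equivalent.
\begin{enumerate}
\item The $S$-matrix of $\B$ is square and invertible.
\item The unit 2-functor $\tVec\to\cZ_2(\B)$ is an equivalence.
\item The canonical 2-functor $\B\bt\B^{\mathrm{rev}}\to\cZ(\B)$ is an equivalence.
\item The unit is the only transparent simple particle, and the component of $\one$ is the only transparent component.
\end{enumerate}
\end{thm}

No pivotal or unitary structure on $\B$ is assumed, and $\Omega\B$ may contain fermions. By Deligne's theorem, $\Omega\B\simeq\Rep(G,z)$ for a finite group $G$ and a central element $z$ with $z^2=1$. Our second result computes the $S$-matrix of every $\B$, degenerate or not.

\begin{thm}\label{thm main2}
There is a finite crossed module $\partial\colon E\to G$ with the following properties.
\begin{enumerate}
\item There is a bijection between $\pi_0\B$ and the set of $G$-orbits in $E$. If $X$ corresponds to the orbit of $x$, then $S(X,e)=\chi_e(\partial x)$, where $\chi_e$ is the character of $e$. In particular, the rank of $S$ is the number of conjugacy classes of $G$ contained in $\partial E$.
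\item There is an equivalence $\Omega\cZ(\B)\simeq\Rep(E\rtimes G,z)$.
\item The transparent particles are those on which $\partial E$ acts trivially. They form the category $\Omega\cZ_2(\B)$. The transparent components are the orbits in $\ker\partial$.
\item If $\partial$ is surjective, then the part of $\cZ_2(\B)$ lying over the component of $\one$ is a direct sum of $|\ker\partial|$ copies of $\tVec$.
\item The conditions of Theorem \ref{thm main} hold if and only if $\partial$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor two}
Consider three conditions: $S$ is square; there is no nontrivial transparent simple particle; there is no nontrivial transparent component. Any two of them imply the third, and imply $\cZ_2(\B)\simeq\tVec$.
\end{cor}

We next discuss earlier work. Kong, Tian and Zhou showed that the sylleptic center of $\cZ(\tVec_G^\omega)$ is trivial \cite{KTZ}. Johnson-Freyd and Reutter proved that the $S$-matrix of $\cZ(\Mod\mathcal A)$ is invertible for every braided fusion 1-category $\mathcal A$ \cite{JFR}. By D\'ecoppet's work \cite{De1}, this covers the center of every fusion 2-category. These last two results are the main input to our proof. Johnson-Freyd and Reutter have also announced a general theory of higher $S$-matrices, but we know of no published proof of the criterion for general $\B$. The idea that strings carry conjugacy classes of $G$ is central to the classification of 3+1D topological orders by de-equivariantization \cite{LKW,JF,DY}. We do not use that classification. Degenerate braided fusion 2-categories, to which Theorem \ref{thm main2} applies, have recently been used to describe mixed-state topological orders \cite{KPY}.

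Our method is to test the objects of $\B$ against the particles of $\cZ(\B)$, which separate all components. The two embeddings of $\B$ in $\cZ(\B)$ and the forgetful 2-functor give a finite group $\Gamma$ with two retractions onto $G$. We show that their kernels commute. By Loday's correspondence \cite{Lo}, this is the same thing as a crossed module.

One point differs from the 1-categorical case. We do not show that a transparent object lifts to the sylleptic center. Instead, when no nontrivial particle is transparent, transparent components force new objects of $\cZ_2(\B)$ to appear over the component of $\one$. These objects are indexed by the {\em characters} of $\ker\partial$.

The notes \cite{Tal} list one more condition that should be equivalent to these, namely invertibility in a higher Morita category. We do not treat it here.

\section{The $S$-matrix of braided fusion 2-categories}\label{sec S}

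In this section we recall the two centers and the $S$-matrix. We then attach a conjugacy class to each simple object.

\medskip
\noindent{\bf Convention}: Fusion 2-categories are those of Douglas and Reutter \cite{DR}, and all 2-functors are $\K$-linear. The monoidal product is written $\sq$, and $\bt$ is the Deligne or 2-Deligne product. Vertical composition of 2-morphisms is written with a dot. By coherence \cite{Gur}, we take braided monoidal 2-categories to be semistrict in the sense of Crans \cite{Cr}. In particular, braidings and half braidings with $\one$ are identities. We suppress the remaining constraints.

\medskip
We use the following standard facts about finite semisimple 2-categories, see \cite[Section 1]{DR} and \cite{De3}.
\begin{enumerate}
\item[(F1)] Every 1-morphism has adjoints, and every object is a finite direct sum of simple objects. An object $X$ is simple if and only if $\End(\id_X)=\K$. The condition $\Hom(X,Y)\neq0$ is an equivalence relation on simple objects. Its classes are the components.
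\item[(F2)] The direct sums of simple objects in the component of $X$ form the Cauchy completion of the one-object 2-category $\mathrm B\End(X)$. So 2-functors from this sub-2-category to a finite semisimple 2-category, and their transformations and modifications, are determined by their restrictions to $\mathrm B\End(X)$. A fully faithful 2-functor between finite semisimple 2-categories is an equivalence if its image meets every component.
\end{enumerate}
For a fusion 2-category $\fC$, we write $\fC^0$ for the sub-2-category in (F2) attached to $X=\one$.

The product of two nonzero objects $X,Y$ of $\fC$ is nonzero. Indeed, a coevaluation $u\colon\one\to X^\sharp\sq X$ is nonzero, so $\id_\one$ is a summand of $u^R\circ u$, where $u^R$ is the right adjoint. Thus $\id_Y$ is a summand of a 1-morphism which factors through $X^\sharp\sq X\sq Y$.

\subsection{The full braiding}
Let $\fD$ be a braided fusion 2-category with braiding $R$. For an object $X$ there is a tensor functor
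$$L_X\colon\Omega\fD\to\End(X),\qquad e\mapsto e\sq X.$$
The interchangers give isomorphisms
\begin{equation}\label{eq inter}
h\circ L_X(e)\cong L_{X'}(e)\circ h\qquad\mbox{for } h\colon X\to X'.
\end{equation}
For $X=X'$, they make $L_X$ a central functor.

The naturality 2-isomorphisms of $R$ have the form
$$R_{e,X}\colon e\sq X\Rightarrow X\sq e,\qquad R_{X,e}\colon X\sq e\Rightarrow e\sq X.$$
They are natural in $e$ and compatible with composition of particles. Hence
$$m_{X,e}=R_{X,e}\cdot R_{e,X}$$
is a monoidal natural automorphism of $L_X$. Since $R$ is pseudonatural in the two variables jointly, the isomorphism (\ref{eq inter}) intertwines $m_{X,e}$ and $m_{X',e}$.

By Deligne's theorem \cite{Del}, $\Omega\fD$ has a symmetric fiber functor to super vector spaces. It identifies $\Omega\fD$ with $\Rep(G,z)$, where $G$ is the finite group of monoidal automorphisms of the fiber functor. As a monoidal category, $\Rep(G,z)$ is $\Rep(G)$. We equip it with the usual pivotal structure of $\Rep(G)$. Closing $m_{X,e}$ with the images under $L_X$ of the evaluation and coevaluation of $e$ gives an element
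$$\tr_X(e)\in\End(\id_X).$$

\begin{defn}
For a simple object $X$, the scalar $\tr_X(e)$ is denoted by $S(X,e)$.
\end{defn}

By (\ref{eq inter}), we have $h\circ\tr_X(e)=\tr_{X'}(e)\circ h$ as 2-endomorphisms of $h$. So $S(X,e)$ depends only on the component of $X$. For the same reason, if $X=\boxplus_jX_j$ with $X_j$ simple, then $\tr_X(e)$ acts on $X_j$ by the scalar $S(X_j,e)$.

The resulting matrix is the framed $S$-matrix of \cite{JFR}, up to conventions which rescale the columns by nonzero scalars or permute them. These do not affect invertibility.

\begin{lemma}\label{lem flux}
Let $X$ be a simple object of $\fD$. There are a subgroup $H<G$ and an element $g\in G$ commuting with $H$ such that:
\begin{enumerate}
\item $S(X,e)=\chi_e(g)$ for all $e$;
\item $m_{X,e}=\id$ if and only if $g$ acts trivially on $e$;
\item if $u\colon\one\to X\sq X^\sharp$ is a coevaluation, then $u^R\circ u\cong\K[G/H]$ as a representation of $G$.
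\end{enumerate}
\end{lemma}

\begin{proof}
The functor $L_X$ is a central functor to a fusion category. Let $Q\in\Rep(G,z)$ be the value of its right adjoint on $\id_X$. By \cite[Lemma 3.5]{DMNO} and \cite[Proposition 6.1]{BN}, $Q$ is a connected \'etale algebra, and $L_X$ is the free $Q$-module functor followed by a fully faithful tensor functor $J$.

The underlying superalgebra of $Q$ is semisimple and supercommutative. Its odd part generates a nilpotent ideal, so it is zero. Thus $Q$ is the algebra of functions on a transitive $G$-set $G/H$. The free module functor is the restriction $\operatorname{Res}\colon\Rep(G)\to\Rep(H)$, and so $L_X\cong J\circ\operatorname{Res}$.

Since $J$ is fully faithful, $m_X$ comes from a monoidal automorphism of $\operatorname{Res}$. By Tannaka duality, this automorphism is the action of an element $g\in G$. It consists of $H$-linear maps, so $g$ commutes with $H$. This proves (1) and (2).

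The functor $h\mapsto(h\sq X^\sharp)\circ u$ is an equivalence $\End(X)\to\Hom(\one,X\sq X^\sharp)$. It sends $L_X(e)$ to $u\circ e$, by the interchanger. Hence
$$\Hom(L_X(e),\id_X)\cong\Hom(u\circ e,u)\cong\Hom(e,u^R\circ u)$$
naturally in $e$. So $u^R\circ u\cong Q$, which proves (3).
\end{proof}

By (1), the conjugacy class of $g$ depends only on the component of $X$. We call it the {\em flux} of $X$. The unit has trivial flux. Since the character table of $G$ is invertible, $S$ is square and invertible if and only if the flux is a bijection from $\pi_0\fD$ to the set of conjugacy classes of $G$.

We now state the known result that we need.

\begin{thm}[\cite{JFR,De1}]\label{thm center}
For every fusion 2-category $\fC$, the center $\cZ(\fC)$ is a braided fusion 2-category whose $S$-matrix is square and invertible.
\end{thm}

More precisely, the case $\fC=\Mod\mathcal A$, for a braided fusion 1-category $\mathcal A$, is proved in \cite[Section 2]{JFR}. In \cite{De1} it is proved that every fusion 2-category is Morita equivalent to one of this form, and that Morita equivalent fusion 2-categories have braided equivalent centers.

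\subsection{The two centers}
We use the definitions of \cite{Cr}; their weak versions are written out in \cite{KTZ}. Let $\B$ be a braided fusion 2-category.

An object $Z$ of $\cZ(\B)$ consists of an object $X$ of $\B$ and a half braiding $\sigma_{Z,-}\colon X\sq-\to-\sq X$, with its coherence modification. Its naturality at a particle $e$ of $\B$ is a 2-isomorphism
$$\sigma_{Z,e}\colon X\sq e\Rightarrow e\sq X.$$
A particle $f$ of $\cZ(\B)$ consists of a particle $e$ of $\B$ and 2-isomorphisms
$$\sigma_{f,Y}\colon e\sq Y\Rightarrow Y\sq e,$$
natural and multiplicative in $Y$. The forgetful 2-functor $F\colon\cZ(\B)\to\B$ is monoidal and injective on 2-morphisms. In particular, it sends nonzero objects and 1-morphisms to nonzero ones. The definition of the braiding of $\cZ(\B)$ gives
\begin{equation}\label{eq m}
F(m_{Z,f})=\sigma_{Z,Ff}\cdot\sigma_{f,FZ}.
\end{equation}

There are two monoidal 2-functors $i_+,i_-\colon\B\to\cZ(\B)$ with $Fi_+=Fi_-=\id$. The half braiding of $i_+X$ is $R_{X,-}$, and that of $i_-X$ is the adjoint inverse of $R_{-,X}$. Thus
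\begin{equation}\label{eq pm}
\begin{aligned}
\sigma_{i_+X,e}&=R_{X,e}, &\qquad \sigma_{i_+e,Y}&=R_{e,Y},\\
\sigma_{i_-X,e}&=R_{e,X}^{-1}, &\qquad \sigma_{i_-e,Y}&=R_{Y,e}^{-1}.
\end{aligned}
\end{equation}
From (\ref{eq m}) and (\ref{eq pm}) we obtain
\begin{equation}\label{eq cross}
F(m_{i_+X,i_+e})=m_{X,e},\qquad m_{i_+X,i_-e}=\id,\qquad m_{i_-X,i_+e}=\id.
\end{equation}

An object of $\cZ_2(\B)$ is an object $X$ of $\B$ with an invertible modification $v_Y\colon\id\Rightarrow R_{Y,X}\circ R_{X,Y}$ which is multiplicative in $Y$. Taking mates turns $v$ into an invertible modification between the half braidings of $i_+X$ and $i_-X$. Multiplicativity becomes the axiom for a 1-morphism of $\cZ(\B)$. So $v$ is the same as a lift of $\id_X$ to a 1-morphism $i_+X\to i_-X$.

Half braidings of 1-morphisms can be transported along 2-isomorphisms of $\B$. We may therefore describe $\cZ_2(\B)$, up to equivalence, as follows.

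{\bf Objects.} Triples $(X,w,\epsilon)$, where $X\in\B$, $w\colon i_+X\to i_-X$ is a 1-morphism of $\cZ(\B)$, and $\epsilon\colon Fw\Rightarrow\id_X$ is a 2-isomorphism.

{\bf 1-morphisms.} A 1-morphism $(X,w,\epsilon)\to(X',w',\epsilon')$ is a 1-morphism $h\colon X\to X'$ such that the 2-isomorphism $Fw'\circ h\cong h\cong h\circ Fw$ given by $\epsilon'$ and $\epsilon$ lifts to a 2-morphism $w'\circ i_+h\Rightarrow i_-h\circ w$.

{\bf 2-morphisms.} These are the 2-morphisms of $\B$.

This description uses only the 2-functors $i_\pm$ and $F$ and the identifications $Fi_\pm=\id$. It is invariant under equivalences of these data. We write $\cZ_2^0(\B)$ for the full sub-2-category of triples with $X\in\B^0$.

\section{Computation of the $S$-matrix and the sylleptic center}\label{sec comp}

Fix a braided fusion 2-category $\B$. Put $\cE=\Omega\B$ and $\cF=\Omega\cZ(\B)$. These are symmetric fusion categories. The monoidal 2-functors $i_\pm$ and $F$ induce symmetric tensor functors $i_\pm\colon\cE\to\cF$ and $F\colon\cF\to\cE$.

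\subsection{The crossed module}
Choose a symmetric fiber functor $\omega$ from $\cE$ to super vector spaces. Then $\omega F$ is such a functor on $\cF$, and $\omega Fi_\pm=\omega$. Put
$$G=\Aut^\otimes(\omega),\qquad\Gamma=\Aut^\otimes(\omega F).$$
Whiskering with $F$, $i_+$ and $i_-$ defines homomorphisms
$$\iota\colon G\to\Gamma,\qquad s,t\colon\Gamma\to G,\qquad s\iota=t\iota=\id_G.$$
Under the identifications $\cE=\Rep(G,z)$ and $\cF=\Rep(\Gamma,\iota z)$, we have
$$F=\iota^*,\qquad i_+=s^*,\qquad i_-=t^*.$$
Define
$$E=\ker t,\qquad\partial=s|_E\colon E\to G.$$
The group $G$ acts on $E$ by conjugation through $\iota$, and $\Gamma=E\rtimes G$. This is Theorem \ref{thm main2}(2).

If $X$ is simple, then so is $i_+X$, because $F$ embeds $\End(\id_{i_+X})$ in $\End(\id_X)=\K$. So $i_+X$ has a flux, which is a conjugacy class of $\Gamma$.

\begin{prop}\label{prop bij}
Sending $X$ to the flux of $i_+X$ is a bijection from $\pi_0\B$ to the set of conjugacy classes of $\Gamma$ contained in $E$. If $x$ represents the flux of $i_+X$, then $\partial x$ represents the flux of $X$.
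\end{prop}

\begin{proof}
Let $x$ represent the flux of $i_+X$. By (\ref{eq cross}) and Lemma \ref{lem flux}(2), $t(x)$ acts trivially on every $e\in\cE$. So $x\in E$. By (\ref{eq cross}) again,
$$\chi_e(s(x))=S(i_+X,i_+e)=S(X,e)$$
for all $e$. This proves the last assertion.

Both $i_+$ and $F$ preserve nonzero 1-morphisms. Hence $X$ and $X'$ lie in one component if and only if $i_+X$ and $i_+X'$ do. By Theorem \ref{thm center}, the flux is a bijection from $\pi_0\cZ(\B)$ to the set of conjugacy classes of $\Gamma$. So our map is well defined and injective.

To prove surjectivity, let $x\in E$. Choose a simple object $Z$ of $\cZ(\B)$ with flux $x$, and put $X=FZ\neq0$. The element $x$ acts trivially on $i_-e=t^*e$ for every $e\in\cE$. Lemma \ref{lem flux}(2), together with (\ref{eq m}) and (\ref{eq pm}), gives
$$\id=F(m_{Z,i_-e})=\sigma_{Z,e}\cdot R_{X,e}^{-1}.$$
Thus $\sigma_{Z,e}=\sigma_{i_+X,e}$ for every $e\in\cE$. Applying (\ref{eq m}) once more, we find
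$$F(m_{Z,f})=F(m_{i_+X,f})\qquad\mbox{for all }f\in\cF.$$
Taking traces shows that $\tr_{i_+X}(f)$ is the scalar $S(Z,f)$. Hence $i_+X_1$ has flux $x$ for every simple summand $X_1$ of $X$.
\end{proof}

\begin{prop}\label{prop commute}
The subgroups $\ker s$ and $\ker t$ of $\Gamma$ commute elementwise. Consequently, $\partial\colon E\to G$ is a crossed module, and the conjugacy classes of $\Gamma$ in $E$ are the $G$-orbits.
\end{prop}

\begin{proof}
Let $X$ be a simple object of $\B$, with coevaluation $u$. Apply Lemma \ref{lem flux} to $i_+X$. We get a subgroup $H<\Gamma$ and a representative $x$ of the flux which commutes with $H$.

The monoidal 2-functor $i_+$ preserves duals and adjoints. So Lemma \ref{lem flux}(3) gives
$$\K[\Gamma/H]\cong(i_+u)^R\circ i_+u\cong s^*(u^R\circ u).$$
Therefore $\ker s$ acts trivially on $\Gamma/H$, and so $\ker s\subset H$. It follows that $x$ commutes with $\ker s$. Since $\ker s$ is normal, every conjugate of $x$ does too. By Proposition \ref{prop bij}, these conjugates exhaust $E=\ker t$ as $X$ varies.

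The map $\partial$ is $G$-equivariant because $s\iota=\id$. For $y\in E$, the element
\begin{equation}\label{eq kappa}
\kappa(y)=y^{-1}\iota(\partial y)
\end{equation}
lies in $\ker s$, so it commutes with $E$. Thus conjugation by $y$ on $E$ agrees with the action of $\partial y$. This is the Peiffer identity. It also shows that $\Gamma$ and $G$ have the same orbits on $E$.
\end{proof}

Propositions \ref{prop bij} and \ref{prop commute} give the bijection and the formula in Theorem \ref{thm main2}(1). The formula for the rank follows, because distinct conjugacy classes give linearly independent rows. By Lemma \ref{lem flux}(2), a particle is transparent if and only if $\partial E$ acts trivially on it. Likewise, a component is transparent if and only if its orbit lies in $\ker\partial$.

\begin{cor}\label{cor S}
Conditions (1) and (4) of Theorem \ref{thm main} are each equivalent to $\partial$ being an isomorphism.
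\end{cor}

\begin{proof}
The subgroup $\partial E$ is normal in $G$. So the first half of (4) says that $\partial$ is surjective, and the second half says that it is injective.

Condition (1) says that $\partial$ induces a bijection from the $G$-orbits in $E$ to the conjugacy classes of $G$. This holds if $\partial$ is an isomorphism. Conversely, if it holds, then the normal subgroup $\partial E$ meets every class, so it is $G$. Moreover, $\{1\}$ is then the only orbit in $\ker\partial$.
\end{proof}

\subsection{The sylleptic center}
We first locate the objects of $\cZ_2(\B)$.

\begin{lemma}\label{lem locate}
If $\partial$ is injective, then $\cZ_2(\B)=\cZ_2^0(\B)$.
\end{lemma}

\begin{proof}
Let $(X,w,\epsilon)$ be an object of $\cZ_2(\B)$. Apply (\ref{eq inter}) in $\cZ(\B)$ to the 1-morphism $w$ and the particle $i_+e$. It intertwines $m_{i_+X,i_+e}$ and $m_{i_-X,i_+e}$. Now apply $F$, and use $Fw\cong\id_X$ and (\ref{eq cross}). We get $m_{X,e}=\id$ for all $e$. So every simple summand of $X$ lies in a transparent component. If $\partial$ is injective, the only such component is that of $\one$.
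\end{proof}

We next describe $\cZ_2^0(\B)$ in terms of the groups. Let $\tRep(G)$ be the 2-category of finite semisimple categories with a $G$-action. It is finite semisimple with a single component, and the endomorphism category of the trivial action on $\Vect$ is $\Rep(G)$, see \cite[Section 1]{DR}. By (F2), there are equivalences
$$\B^0\simeq\tRep(G),\qquad\cZ(\B)^0\simeq\tRep(\Gamma).$$
The 2-functors $i_\pm$ and $F$ preserve $\one$ and Cauchy completions, so they restrict to these sub-2-categories. On the endomorphisms of $\one$, they are the restriction functors along $s$, $t$ and $\iota$. By (F2) again, the above equivalences identify $i_+$, $i_-$ and $F$ with the restriction 2-functors $s^*$, $t^*$ and $\iota^*$, compatibly with $Fi_\pm=\id$. Only the monoidal structures of $\cE$ and $\cF$ enter here, so $z$ plays no role.

Write a $G$-action on a category $M$ as functors $\rho_g$ with isomorphisms $\mu_{g,g'}\colon\rho_g\rho_{g'}\Rightarrow\rho_{gg'}$. We normalize it so that $\rho_1=\id$ and $\mu_{1,g}=\mu_{g,1}=\id$. An object of $\cZ_2^0(\B)$ is such an $M$, with a $\Gamma$-equivariant functor $w\colon s^*M\to t^*M$ and a $G$-equivariant isomorphism $\epsilon\colon w\Rightarrow\id_M$. Transporting the equivariant structure of $w$ along $\epsilon$, we obtain the following description.

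{\bf Objects.} Pairs $(M,\varphi)$, where $\varphi_\gamma\colon\rho_{s\gamma}\Rightarrow\rho_{t\gamma}$ are natural isomorphisms, indexed by $\gamma\in\Gamma$, such that
\begin{equation}\label{eq obj}
\varphi_{\gamma\gamma'}\cdot\mu_{s\gamma,s\gamma'}=\mu_{t\gamma,t\gamma'}\cdot(\varphi_\gamma\circ\varphi_{\gamma'}),\qquad\varphi_{\iota g}=\id.
\end{equation}

{\bf 1-morphisms.} $G$-equivariant functors $h\colon M\to M'$, with structure $\zeta_g\colon h\rho_g\Rightarrow\rho'_gh$, such that
\begin{equation}\label{eq mor}
\zeta_{t\gamma}\cdot(h\varphi_\gamma)=(\varphi'_\gamma h)\cdot\zeta_{s\gamma}\qquad\mbox{for all }\gamma\in\Gamma.
\end{equation}

{\bf 2-morphisms.} $G$-equivariant natural transformations.

\medskip
The unit is $\Vect$ with all data trivial. By (\ref{eq mor}), its endomorphisms are the representations of $G$ on which $s\gamma$ and $t\gamma$ act equally for all $\gamma$. For $\gamma=x\,\iota(g)$ with $x\in E$, we have $s\gamma=(\partial x)g$ and $t\gamma=g$. Hence
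\begin{equation}\label{eq loop}
\Omega\cZ_2(\B)=\Rep(G/\partial E)
\end{equation}
as a full subcategory of $\cE$. This completes the proof of Theorem \ref{thm main2}(3).

\begin{prop}\label{prop syl}
Suppose that $\partial$ is surjective, and put $A=\ker\partial$. Then $A$ is abelian, and
$$\cZ_2^0(\B)\simeq\boxplus_{\alpha\in\Hom(A,\K^\times)}\tVec.$$
The summand $\alpha=1$ is the image of the unit 2-functor.
\end{prop}

\begin{proof}
{\bf Step 1: the group $\Gamma$.}
The elements $\kappa(y)$ of (\ref{eq kappa}) commute with $E$. Therefore
$$\kappa(y)\kappa(y')=y'^{-1}\kappa(y)\,\iota(\partial y')=\kappa(yy'),$$
and $\pi(x,y)=x\,\kappa(y)$ defines a homomorphism $\pi\colon E\times E\to\Gamma$. It satisfies
$$s\pi(x,y)=\partial x,\qquad t\pi(x,y)=\partial y,\qquad\pi(y,y)=\iota(\partial y).$$
Its image contains $E$ and $\iota(G)$, so $\pi$ is surjective. Its kernel is $\{(a,a)\mid a\in A\}$. The group $A=\ker s\cap\ker t$ commutes with $E$ and with $\kappa(E)$, by Proposition \ref{prop commute}. So $A$ is central in $\Gamma$.

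{\bf Step 2: decomposition by characters.}
Let $(M,\varphi)$ be an object. By (\ref{eq obj}), $a\mapsto\varphi_a$ is a homomorphism $A\to\Aut(\id_M)$. So $M=\bigoplus_\alpha M_\alpha$, where $\varphi_a$ acts on $M_\alpha$ by the scalar $\alpha(a)$.

Applying (\ref{eq obj}) to $a\,\iota(g)=\iota(g)\,a$ gives $\varphi_a\rho_g=\rho_g\varphi_a$. Thus each $M_\alpha$ is $G$-stable, and it inherits the isomorphisms $\varphi_\gamma$. By (\ref{eq mor}) with $\gamma=a$, every 1-morphism preserves this decomposition. Hence $\cZ_2^0(\B)$ is the direct sum of the sub-2-categories $\mathfrak Z_\alpha$ on which $\varphi_a=\alpha(a)$.

{\bf Step 3: the summand $\alpha=1$.}
Let $(M,\varphi)\in\mathfrak Z_1$. For $x\in E$, the isomorphism $\varphi_x\colon\rho_{\partial x}\Rightarrow\id$ depends only on $g=\partial x$. Call it $\zeta_g$. By (\ref{eq obj}), $(\id_M,\zeta)$ is a $G$-equivariant equivalence from $M$ to the same category with the trivial action.

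Equip the latter with $\varphi'=\id$. Then (\ref{eq mor}) reads $\zeta_{t\gamma}\cdot\varphi_\gamma=\zeta_{s\gamma}$. This holds for $\gamma\in E$ by definition, and for $\gamma\in\iota(G)$ because $\varphi_{\iota g}=\id$. By (\ref{eq obj}), the set of $\gamma$ for which it holds is closed under products. So it holds on $\Gamma$.

Thus $(M,\varphi)$ is equivalent to a direct sum of copies of the unit. By (\ref{eq loop}), the endomorphism category of the unit is $\Vect$. So the unit 2-functor $\tVec\to\mathfrak Z_1$ is an equivalence.

{\bf Step 4: the other summands.}
Given $\alpha$, choose a function $\lambda\colon E\to\K^\times$ with $\lambda(1)=1$ and $\lambda(ax)=\alpha(a)\lambda(x)$ for $a\in A$. Define
$$\psi(\partial x,\partial x')=\frac{\lambda(x)\lambda(x')}{\lambda(xx')},\qquad c(\pi(x,y))=\frac{\lambda(x)}{\lambda(y)}.$$
By Step 1, both are well defined. The first is a normalized 2-cocycle on $G$. The second is a function on $\Gamma$ satisfying
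$$c(\gamma\gamma')\,\psi(s\gamma,s\gamma')=\psi(t\gamma,t\gamma')\,c(\gamma)\,c(\gamma'),\qquad c(\iota g)=1,\qquad c(a)=\alpha(a).$$
Multiply $\mu_{g,g'}$ by $\psi(g,g')$ and $\varphi_\gamma$ by $c(\gamma)$, and leave 1-morphisms and 2-morphisms unchanged. This preserves the axioms of a $G$-action and of an equivariant functor. It also preserves (\ref{eq obj}) and (\ref{eq mor}). So it defines an isomorphism $\mathfrak Z_1\to\mathfrak Z_\alpha$.
\end{proof}

This proves Theorem \ref{thm main2}(4).

\begin{thm}\label{thm syl}
The unit 2-functor $\tVec\to\cZ_2(\B)$ is an equivalence if and only if $\partial$ is an isomorphism.
\end{thm}

\begin{proof}
If $\partial$ is an isomorphism, apply Lemma \ref{lem locate} and Proposition \ref{prop syl}.

Conversely, suppose that the unit 2-functor is an equivalence. By (\ref{eq loop}), $\partial$ is surjective. If $\ker\partial\neq1$, then Proposition \ref{prop syl} gives a nonzero object with no nonzero 1-morphism to the unit. There is no such object in $\tVec$.
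\end{proof}

\subsection{Factorizability}
The 2-Deligne product $\B\bt\B^{\mathrm{rev}}$ is the Cauchy completion of the 2-category whose objects are pairs $(X,Y)$ and whose Hom categories are $\Hom(X,X')\bt\Hom(Y,Y')$, see \cite{De2}. The canonical 2-functor is
$$\Phi\colon\B\bt\B^{\mathrm{rev}}\to\cZ(\B),\qquad(X,Y)\mapsto i_+X\sq i_-Y.$$
On the endomorphisms of the unit, it is the restriction functor along
$$(s,t)\colon\Gamma\to G\times G,\qquad x\,\iota(g)\mapsto((\partial x)g,\,g).$$
This homomorphism is an isomorphism if and only if $\partial$ is.

\begin{lemma}\label{lem prod}
Let $U,V$ be simple objects of $\B$, with fluxes represented by $g_U,g_V$. Let $\gamma$ represent the flux of a simple summand of $Z=i_+U\sq i_-V$. Then $s\gamma$ is conjugate to $g_U$, and $t\gamma$ is conjugate to $g_V^{-1}$.
\end{lemma}

\begin{proof}
The definition of the product in $\cZ(\B)$, the multiplicativity of $\sigma_{f,-}$, and (\ref{eq pm}) give
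\begin{align*}
\sigma_{Z,e}&=(R_{U,e}\sq V)\cdot(U\sq R_{e,V}^{-1}),\\
\sigma_{i_+e,U\sq V}&=(U\sq R_{e,V})\cdot(R_{e,U}\sq V),\\
\sigma_{i_-e,U\sq V}&=(U\sq R_{V,e}^{-1})\cdot(R_{U,e}^{-1}\sq V).
\end{align*}
By (\ref{eq m}),
\begin{align*}
F(m_{Z,i_+e})&=m_{U,e}\sq V,\\
F(m_{Z,i_-e})&=(R_{U,e}\sq V)\cdot(U\sq m_{V,e}^{-1})\cdot(R_{U,e}\sq V)^{-1}.
\end{align*}
The isomorphism $R_{U,e}$ is natural and monoidal in $e$, so conjugating by it does not change the trace. Hence $\tr_Z(i_+e)$ and $\tr_Z(i_-e)$ are the scalars $\chi_e(g_U)$ and $\chi_e(g_V^{-1})$. On the given summand, they equal $\chi_e(s\gamma)$ and $\chi_e(t\gamma)$.
\end{proof}

\begin{thm}\label{thm fact}
The 2-functor $\Phi$ is an equivalence if and only if $\partial$ is an isomorphism.
\end{thm}

\begin{proof}
If $\Phi$ is an equivalence, then so is the restriction functor along $(s,t)$. Thus $(s,t)$ and $\partial$ are isomorphisms.

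Conversely, suppose that $\partial$ is an isomorphism. We first show that
\begin{equation}\label{eq ff}
\Hom(\one,U)\bt\Hom(\one,V)\to\Hom_{\cZ(\B)}(\one,\,i_+U\sq i_-V)
\end{equation}
is an equivalence for all $U,V\in\B$. By additivity, we may assume that $U$ and $V$ are simple.

The functor (\ref{eq ff}) is pseudonatural in $U$ and $V$, and it is an equivalence for $U=V=\one$. Applying (F2) in each variable, we see that it is an equivalence for $U,V\in\B^0$. If $U$ or $V$ is not in $\B^0$, then the left side is zero. Since $\partial$ is injective, $g_U$ or $g_V$ is nontrivial. By Lemma \ref{lem prod}, no simple summand of $i_+U\sq i_-V$ has trivial flux. So the right side is zero too.

Now let $X,X',Y,Y'$ be arbitrary objects. Choose coevaluations $\one\to X^\sharp\sq X$ and $\one\to Y\sq{}^\sharp Y$. Composition with them, and with their images under $i_+$ and $i_-$, identifies
$$\Hom(X,X')\bt\Hom(Y,Y')\to\Hom_{\cZ(\B)}(i_+X\sq i_-Y,\ i_+X'\sq i_-Y')$$
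with (\ref{eq ff}) for $U=X^\sharp\sq X'$ and $V=Y'\sq{}^\sharp Y$. So $\Phi$ is fully faithful on pairs, and hence on their Cauchy completion.

Finally, identify $\Gamma$ with $G\times G$. For simple $U$ and $V$, the object $i_+U\sq i_-V$ is nonzero. By Lemma \ref{lem prod}, its simple summands have flux $(g_U,g_V^{-1})$. Every conjugacy class of $G\times G$ arises in this way. By Theorem \ref{thm center}, the image of $\Phi$ meets every component of $\cZ(\B)$. So $\Phi$ is an equivalence by (F2).
\end{proof}

Theorem \ref{thm main} and Theorem \ref{thm main2}(5) now follow from Corollary \ref{cor S}, Theorem \ref{thm syl} and Theorem \ref{thm fact}.

\begin{proof}[Proof of Corollary \ref{cor two}]
Consider the map from the $G$-orbits in $E$ to the conjugacy classes of $G$ induced by $\partial$. The first condition says that these two finite sets have the same size. The second says that $\partial$ is surjective, and the third says that $\partial$ is injective. Surjectivity and injectivity of $\partial$ each pass to the induced map. So any two of the conditions make that map bijective. Then $S$ is invertible, and Theorem \ref{thm main} applies.
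\end{proof}

We end with three examples.

\begin{example}
Let $\B=\cZ(\fC)$ for a fusion 2-category $\fC$. Theorems \ref{thm center} and \ref{thm main} give $\cZ_2(\cZ(\fC))\simeq\tVec$. For $\fC=\tVec_G^\omega$, this recovers the theorem of \cite{KTZ}. In that case $\Omega\B\simeq\Rep(G)$, and $S$ is the character table of $G$ for every $\omega$.
\end{example}

\begin{example}
Let $\B=\tVec_A$ for a finite abelian group $A$, with any braiding. Then $G=1$, $|E|=|A|$, and $S$ is a single column of ones. The objects of $\B^0$ are just direct sums of copies of $\one$. Nevertheless, Proposition \ref{prop syl} shows that $\cZ_2(\B)$ has $|A|$ components lying over $\B^0$.
\end{example}

\begin{example}
Let $\B=\tRep(\mathbb Z_2)\bt\tVec_{\mathbb Z_2}$, with its symmetric braiding. Then $E$ and $G$ have order two, and $\partial$ is trivial. The $S$-matrix is the $2\times2$ matrix of ones. So squareness of $S$ alone does not imply nondegeneracy.
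\end{example}

\end{document}
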